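\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[K\"ahler structures on $S^1\times M$ in all dimensions]{K\"ahler structures on $S^1\times M$ and fibrations over the circle in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of odd dimension such that $S^1\times M$ admits a K\"ahler structure. We prove that $M$ is joined to a manifold which fibers over $S^1$ by a cobordism which deformation retracts to $M$. We show that $M$ is h--cobordant to a fibered manifold if and only if $\pi_1(M)$ maps onto $\Z$ with finitely presented kernel, and that this holds when $M$ is aspherical. In every odd dimension greater than three, $M$ itself can fail to fiber. We also prove fibering theorems in which the circle factor is replaced by an arbitrary closed manifold. In particular, a K\"ahler manifold which is diffeomorphic to a product of two closed manifolds of odd dimension fibers over $S^1$.
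\end{abstract}

\subjclass[2020]{32Q55, 57R22; 57Q10, 57R80, 32S55}
\keywords{Product manifold, K\"ahler manifold, fibration over the circle, holomorphic 1--form, h--cobordism}

\maketitle

\section{Introduction}

Taubes conjectured that a closed, oriented 3--manifold $M$ fibers over $S^1$ whenever $S^1\times M$ is symplectic. Extending work of Chen and Matveyev \cite{CM}, Etg\"u \cite[Theorem 1.1]{Et} proved this when $S^1\times M$ also carries a Lefschetz fibration, a Seifert fibration, a K\"ahler structure or a complex structure. (He assumed that $M$ has no fake 3--cells, which is now automatic.) Friedl and Vidussi \cite{FV1} then proved the whole conjecture, and their theorem was extended to 4--manifolds with fixed point free circle actions \cite{FV2,Bow}. These results rest on Seiberg--Witten theory or on the classification of complex surfaces. The K\"ahler case of Etg\"u's theorem, however, suggests a question in every dimension.

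\medskip
\noindent{\bf Question K}\quad{\sl Let $M$ be a closed manifold such that $S^1\times M$ admits a K\"ahler structure. Does $M$ fiber over $S^1$?}
\medskip

No compatibility between the K\"ahler structure and the product is assumed. If the K\"ahler form is invariant under the circle, the answer is yes by Tischler's theorem \cite{Ti}; see \cite{Li}. In general one would like to use a holomorphic 1--form without zeros. Kotschick \cite{Kot} conjectured that every compact K\"ahler manifold which fibers over $S^1$ has such a form. This is true in complex dimension at most three \cite{Sch,HS,Pi}, but it was recently disproved in higher dimensions by Schreieder and Wang, building on work of Corr\^ea and Koll\'ar \cite{SW,CKSW}.

In this paper we work with forms which may have zeros. We show that the answer to Question K is negative in all dimensions greater than three, but that it is always positive up to a one-sided h--cobordism. We say that a group satisfies \emph{Condition F} if it has an epimorphism onto $\Z$ with finitely presented kernel.

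\begin{thm}\label{main}
Let $M$ be a closed manifold of odd dimension at least three such that $S^1\times M$ admits a K\"ahler structure.

{\rm(A)}\quad There is a compact cobordism $W$ between $M$ and a manifold $N$ which fibers over $S^1$, such that the inclusion $M\to W$ is a homotopy equivalence. This remains true if $S^1\times M$ is replaced by any $M$--bundle over $S^1$.

{\rm(B)}\quad $M$ is h--cobordant to a manifold which fibers over $S^1$ if and only if $\pi_1(M)$ satisfies Condition F.

{\rm(C)}\quad The equivalent conditions in {\rm(B)} hold if $\dim M\le5$, or if the Hurewicz map $\pi_2(M)\to H_2(M;\Q)$ is zero. In particular they hold if $M$ is aspherical.
\end{thm}

The cobordisms cannot be omitted.

\begin{thm}\label{example}
In every odd dimension at least five there is a closed manifold $M$ which does not fiber over $S^1$, although $S^1\times M$ is diffeomorphic to a smooth complex projective variety.
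\end{thm}

It turns out that much of this has nothing to do with the circle factor. Every odd-dimensional factor of a K\"ahler manifold behaves homologically like a fibered manifold. For an epimorphism $\phi\colon\pi_1(M)\to\Z$, let $M_\phi$ be the corresponding infinite cyclic cover, and let $\wt M$ be the universal cover. A map is called acyclic if it induces an isomorphism in homology for all local coefficients on its target.

\begin{thm}\label{factor}
Let $M$ be a closed manifold of odd dimension at least three. Suppose that $Y\times M$ admits a K\"ahler structure for some closed manifold $Y$.

{\rm(A)}\quad There is a proper linear subspace $L\subset H^1(M;\R)$ with the following property. For every epimorphism $\phi\colon\pi_1(M)\to\Z$ outside $L$ there is an acyclic map $N\to Y\times M_\phi$, where $N$ is a closed manifold which fibers over $S^1$. In particular $b_1(M)>0$, the group $\ker\phi$ is finitely generated, and $C_*(\wt M)$ is finitely dominated over $\Z[\ker\phi]$.

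{\rm(B)}\quad $Y\times M$ fibers over $S^1$.

{\rm(C)}\quad If $\dim M=3$, then $M$ fibers over $S^1$.

{\rm(D)}\quad If $\dim M\ge7$ and the Whitehead group of $\pi_1(M)$ vanishes, then $M$ fibers over $S^1$ if and only if $\pi_1(M)$ satisfies Condition F. This is the case if $\pi_2(Y\times M)\to H_2(Y\times M;\Q)$ is zero.
\end{thm}

\begin{rem}
Statement (K) of \cite[Theorem 1.1]{Et} is the case $Y=S^1$ of Theorem \ref{factor}(C), whose proof uses neither gauge theory nor the classification of surfaces. For related restrictions on K\"ahler groups which map onto 3--manifold groups see \cite{BMS}, and for K\"ahler products with a mapping torus see \cite{PS}.
\end{rem}

\begin{rem}
We do not know whether Condition F holds for every $M$ as in Theorem \ref{main}. So we do not prove in full generality that $M$ is h--cobordant to a fibered manifold. The kernels in Theorem \ref{factor}(A) are of type $FP_2$, but for general groups this is weaker than finite presentability \cite{BB}.
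\end{rem}

The proofs start by perturbing a holomorphic 1--form to a smooth map onto a 2--torus with finitely many critical values. We study this map on the universal cover by Lefschetz's method. Lefschetz theory was applied to holomorphic 1--forms by Simpson \cite{Si}, and to finiteness properties of covers by Dimca, Papadima and Suciu \cite{DPS}. For holomorphic maps to complex tori, the idea that finiteness of a cover, or a fibration over the circle, forces the homology of the fibers to be locally constant appears in \cite{LMW,DHL,SY}.

Section 2 collects the results that we quote. Section 3 constructs and analyzes the map to the torus. Section 4 treats bundles over the circle, and Section 5 treats arbitrary products. The two statements which involve $\pi_2$ are proved in Section 6 by means of higher signatures.

Unless otherwise stated, manifolds are smooth and connected, and homology has integer coefficients. Dimensions and codimensions of analytic sets are complex.

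\section{Background}

Let $X$ be a compact K\"ahler manifold. Each $\xi\in H^1(X;\R)$ is the class of $\re\alpha$ for a unique holomorphic 1--form $\alpha$, and $\alpha$ is closed. We put $J\xi=[\im\alpha]$. Then $J^2=-1$.

A map $A\to B$ of connected CW complexes is acyclic if and only if its pullback to the universal cover of $B$ is a homology isomorphism. It is then onto on $\pi_1$ with perfect kernel, and it is a homotopy equivalence if this kernel is trivial.

\subsection{Fibrations over the circle}

Let $\phi\colon G\to\Z$ be an epimorphism. The Novikov ring $\Lambda_\phi$ consists of the sums $\sum n_\gamma\gamma$, with $n_\gamma\in\Z$ and $\gamma\in G$, which for each $c$ have finitely many nonzero terms with $\phi(\gamma)\le c$. Let $\Wh(G;\phi)$ be the quotient of $K_1(\Lambda_\phi)$ by the units $\pm\gamma(1+a)$, where $a$ is supported in $\{\phi>0\}$.

\begin{thm}\label{fibering}
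Let $M$ be a closed manifold, $G=\pi_1(M)$, and let $\phi\colon G\to\Z$ be an epimorphism with kernel $K$.

{\rm(i)}\quad{\rm(Stallings \cite{St}, with the Poincar\'e conjecture)} If $M$ is an orientable 3--manifold and $K$ is finitely generated, then $M$ fibers over $S^1$.

{\rm(ii)}\quad{\rm(Wall \cite{Wa}, Farrell \cite{Fa}, Siebenmann \cite{Sieb})} If $\dim M\ge6$, $K$ is finitely presented, $C_*(\wt M)$ is finitely dominated over $\Z K$ and $\Wh(G)=0$, then $M$ fibers over $S^1$.

{\rm(iii)}\quad{\rm(Ranicki \cite{Ra}, Kochloukova \cite{Koc})} If $C_*(\wt M)$ is finitely dominated over $\Z K$, then $\Lambda_\phi\otimes_{\Z G}C_*(\wt M)$ is acyclic.

{\rm(iv)}\quad{\rm(Latour \cite{La})} If $\phi$ is induced by a fibration, then $\Lambda_\phi\otimes_{\Z G}C_*(\wt M)$ is acyclic and its torsion in $\Wh(G;\phi)$ is zero. The converse holds if $\dim M\ge6$ and $K$ is finitely presented.

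{\rm(v)}\quad{\rm(Renz \cite{Re}; see also \cite{La})} If $K$ is finitely presented, then so is the kernel of every epimorphism $G\to\Z$ whose line in $H^1(G;\R)$ is close enough to that of $\phi$.
\end{thm}

We also use the following facts from \cite{Mi}. Every element of $\Wh(\pi_1M)$ is the torsion of an h--cobordism on $M$ if $\dim M\ge5$. The product of an h--cobordism with $S^1$ has zero torsion. Finally, let $(W;M_0,M_1)$ be an oriented cobordism which is acyclic relative to $M_0$ with coefficients in a group ring $\Z G$. Turning a handle decomposition upside down shows that it is also acyclic relative to $M_1$, and that in $\Wh(G)$
\begin{equation}\label{duality}
\tau(W,M_1)=(-1)^{\dim W-1}\,\overline{\tau(W,M_0)}\ .
\end{equation}

\subsection{Analytic sets and singularities}

\begin{thm}[Barlet \cite{Ba}, Demailly \cite{De}]\label{levi}
Let $Z$ be a compact analytic subset of codimension at least $c$ in a complex manifold. Near $Z$ there is a smooth real function whose Levi form has at least $c$ positive eigenvalues at each point.
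\end{thm}

\begin{thm}[Koll\'ar--N\'emethi \cite{KN}]\label{durfee}
The Milnor fiber of an isolated singular point of a surface in $\C^3$ has strictly negative signature.
\end{thm}

We need this only for singularities $f(x_1,x_2)=w^k$, which were treated earlier by N\'emethi \cite{Ne}.

\subsection{Higher signatures}

For a closed, oriented, triangulated rational homology manifold $Q$, possibly disconnected, let $L_j(Q)\in H_j(Q;\Q)$ be its homology $L$--classes; see \cite{GM}. The following is a form of the Novikov conjecture for classes of degree two \cite{Ma,HaSch}. It is used only in Section 6.

\begin{thm}\label{novikov}
Let $\pi$ be a finitely presented group and let $\mathcal Q\to B\pi$ be a map from a finite complex. Let $Q,Q'\subset\mathcal Q$ be closed, oriented, triangulated rational homology manifolds with the same fundamental class in $H_m(\mathcal Q;\Q)$. Suppose that both inclusions are homology isomorphisms with coefficients in $\Q\pi$. Then
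$$\langle x^d,L_{2d}(Q)\rangle=\langle x^d,L_{2d}(Q')\rangle\qquad\text{for all }x\in H^2(\pi;\R),\ d\ge0\ .$$
\end{thm}

\begin{proof}
We reduce to the published statement for manifolds. The symmetric Poincar\'e complexes of $Q$ and $Q'$ over $\Q\pi$ are both equivalent to the one defined by $\mathcal Q$ and the common fundamental class. Hence $Q\sqcup-Q'$ has zero symmetric signature in $L^m(\Q\pi)$. A rational homology manifold is a Witt space whose rational intersection chains are equivalent to its ordinary chains. So this symmetric signature is the one of \cite{FM}. Like the $L$--classes, it is invariant under Witt bordism over $B\pi$. By Siegel's computation of Witt bordism \cite{Sie}, the map $\Omega^{SO}_*(B\pi)\to\Omega^{\rm Witt}_*(B\pi)$ is rationally onto. It therefore suffices to show that $\langle x^d,L_{2d}(P)\rangle=0$ for a smooth manifold $P\to B\pi$ with zero symmetric signature. The index of the signature operator of $P$ in $K_*(C^*_{\max}\pi)$ vanishes rationally \cite{KM}. By \cite{HaSch}, the Chern character of this operator then pairs trivially with all products of classes in $H^2(\pi;\Q)$. In each degree this Chern character is a nonzero multiple of the $L$--class, and $H^2(\pi;\R)=H^2(\pi;\Q)\otimes\R$.
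\end{proof}

\section{Holomorphic 1--forms and maps to the torus}

Throughout this section $X$ is a compact K\"ahler manifold of complex dimension $n\ge2$, $\pi=\pi_1(X)$, and $\xi\colon\pi\to\Z$ is an epimorphism. We let $\alpha$ be the holomorphic 1--form with $[\re\alpha]=\xi$, and $Z$ its zero set. We will show that in the cases of interest the zeros of $\alpha$ contribute nothing to the homology of the universal cover $\wt X$.

\begin{lem}\label{beta}
There is a closed real 1--form $\beta$ such that $\beta=\im\alpha$ near $Z$, the form $\re\alpha\wedge\beta$ has no zeros outside $Z$, and $[\beta]$ is a rational class independent of $\xi$. The class $[\beta]$ can be taken arbitrarily close to $J\xi$.
\end{lem}

\begin{proof}
Local primitives of $\alpha$ are locally constant on the analytic set $Z$. Hence $\alpha$ is exact on a neighborhood $U$ which deformation retracts to $Z$. So $J\xi$ lies in the kernel of $H^1(X;\R)\to H^1(U;\R)$, which is a rational subspace. Represent a basis of it by closed forms $\beta_j$ vanishing on a smaller open neighborhood $U'$ of $Z$. There are arbitrarily small $\epsilon_j$ for which $\beta=\im\alpha+\sum\epsilon_j\beta_j$ has a rational class. The forms $\re\alpha$ and $\im\alpha$ are pointwise independent outside $Z$, the set $X-U'$ is compact, and $\xi$ and $J\xi$ are independent. So $\beta$ is as required when the $\epsilon_j$ are small.
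\end{proof}

The periods of $\re\alpha+i\beta$ form a lattice $\Gamma\subset\C$ with $\re\Gamma=\Z$. Integration gives a smooth map and its lift,
$$g\colon X\longrightarrow\C/\Gamma\ ,\qquad \tilde g\colon\wt X\longrightarrow\C\ .$$
The critical set of $g$ is $Z$, and $g$ is holomorphic near $Z$ and locally constant on $Z$. Thus $g$ has finitely many critical values. Let $\Sigma\subset\C$ be their preimage. By Ehresmann's theorem applied to $g$, the map $\tilde g$ is a fiber bundle over $\C-\Sigma$.

The function $u=\re\tilde g$ is a primitive of $\re\alpha$. It descends to a proper function on the cyclic cover $X_\xi$, which we also denote by $u$. Call a real number \emph{regular} if it is not in $\re\Sigma$. This property is invariant under integer translations. For regular $a<b$ put
$$A(a,b)=H_*(\{u\le b\},\{u\le a\})\cong H_*(\{a\le u\le b\},\{u=a\})\ ,$$
where all sets are taken in $\wt X$. These groups do not depend on $\beta$.

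\begin{lem}\label{split}
Let $a<b<c$ be regular.

{\rm(i)}\quad The sequence $0\to A(a,b)\to A(a,c)\to A(b,c)\to0$ is exact.

{\rm(ii)}\quad If $\gamma\in\pi$ satisfies $\xi(\gamma)=0$ and $J\xi(\gamma)\ne0$, then $\gamma$ fixes no nonzero element of $A(a,b)$.
\end{lem}

\begin{proof}
Cut the strip $a\le\re z\le c$ into parallelograms $R_k$, $k\in\Z$, by a locally finite family of parallel segments which miss $\Sigma$. Let $l_k$ be the left side of $R_k$. The map $\tilde g$ is a trivial bundle near each cutting segment, so the preimage of the segment has no homology relative to the preimage of its left end. The Mayer--Vietoris sequence gives
\begin{equation}\label{sum}
A(a,c)=\bigoplus_{k\in\Z}H_*\big(\tilde g^{-1}R_k,\ \tilde g^{-1}l_k\big)\ .
\end{equation}
The same segments give compatible decompositions of $A(a,b)$ and $A(b,c)$.

(i) The part of $\Sigma$ in the strip is finite modulo a vertical translation. Choose a slope which is not that of a line through two points of $\Sigma$. We can then place the segments so that each $R_k$ contains at most one point of $\Sigma$. The long exact sequence of the triple is the direct sum of the corresponding sequences for the $R_k$. One of the two parts into which the line $\re z=b$ divides $R_k$ misses $\Sigma$. So the $k$th summand of $A(a,b)$ or of $A(b,c)$ is zero, and all connecting homomorphisms vanish.

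(ii) Choose $\beta$ with $\beta(\gamma)\neq0$. We have $\tilde g\circ\gamma=\tilde g+i\beta(\gamma)$. Cut along the translates of one horizontal segment by the multiples of $i\beta(\gamma)$. Then $\gamma$ shifts the summands of $A(a,b)$ by one step, and an element of a direct sum has only finitely many nonzero components.
\end{proof}

\begin{defn}
The class $\xi$ is called \emph{tame} if $A(a,b)=0$ for all regular $a<b$.
\end{defn}

\begin{prop}\label{tame}
The class $\xi$ is tame in each of the following cases.

{\rm(i)}\quad It is induced by a fibration $X\to S^1$.

{\rm(ii)}\quad $X=Y\times M$, the class $\xi$ is pulled back from $M$, and $J\xi$ has nonzero restriction to $Y$.
\end{prop}

\begin{proof}
It is enough to find an integer $D>0$ such that inclusion induces the zero map $A(a,b)\to A(a+D,b+D)$ for all regular $a<b$. Indeed, the composition
$$A(a-D,b)\longrightarrow A(a,b)\longrightarrow A(a,b+D)$$
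is then zero, while by Lemma \ref{split}(i) its first map is onto and its second map is injective.

(i) The fibration lifts to a trivial bundle $h\colon\wt X\to\R$, and $|h-u|<C$ for some integer $C$. The map $A(a,b)\to A(a+2C,b+2C)$ factors through $H_*(\{h\le b+C\},\{h\le a+C\})=0$.

(ii) Let $h\colon\wt M\to\R$ lift a map $M\to\R/\Z$ which represents $\xi$. Again $|h-u|<C$ on $\wt X=\wt Y\times\wt M$ for some integer $C$. Write $B(a,b)$ for the pair $(\{h<b\},\{h<a\})$ of subsets of $\wt M$. Each $y\in\wt Y$ gives a map of pairs
$$i_y\colon B(a,b)\longrightarrow(\{u\le b+C\},\{u\le a+C\})\ ,\qquad i_y(m)=(y,m)\ ,$$
and these maps are all homotopic because $\wt Y$ is connected. Choose $\gamma\in\pi_1(Y)$ with $J\xi(\gamma)\ne0$. Since $\gamma\circ i_y=i_{\gamma y}$, the image of $i_y$ in homology is fixed by $\gamma$. By Lemma \ref{split}(ii) it is zero. Composing with the projection to $\wt M$, we find that the inclusion $B(a,b)\to B(a+2C,b+2C)$ is zero in homology.

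The product of this inclusion with $\wt Y$ is therefore zero on both outer terms of the K\"unneth sequence. A composition of two such maps is zero on the middle term. So $\wt Y\times B(a,b)\to\wt Y\times B(a+4C,b+4C)$ is zero in homology, and we can take $D=6C$.
\end{proof}

\begin{prop}\label{level}
Suppose that $\xi$ is tame. Let $a$ be regular and let $N=u^{-1}(a)\subset X_\xi$.

{\rm(i)}\quad The closed manifold $N$ is connected and the inclusion $N\to X_\xi$ is acyclic. A multiple of $[\beta]|_N$ is induced by a fibration $N\to S^1$.

{\rm(ii)}\quad Let $\Delta\subset\C/\Gamma$ be a small closed disc centered at a critical value $z$, and let $z'\in\Delta-\{z\}$. Then $H_*(g^{-1}\Delta,g^{-1}z';\Z\pi)=0$.

{\rm(iii)}\quad $Z$ has codimension at least two.
\end{prop}

\begin{proof}
(i) For regular $b<c$, the compact cobordism $\{b\le u\le c\}\subset X_\xi$ is acyclic relative to its lower end, with coefficients in $\Z[\ker\xi]$. By duality it is also acyclic relative to its upper end. Passing to limits, we see that both $\{u\ge a\}$ and $\{u\le a\}$ are acyclic relative to $N$ with these coefficients. This proves the first sentence. The tangent bundle of $N$ is the kernel of $\re\alpha$, so $\beta|_N$ has no zeros by Lemma \ref{beta}. It has rational periods, so it defines a fibration.

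(ii) Let $\tilde z\in\Sigma$ lie over $z$, and let $\wt\Delta$ and $\tilde z'$ be the corresponding lifts. In (\ref{sum}) choose the strip and the segments so that $R_k\cap\Sigma=\{\tilde z\}$ for some $k$. Since $\tilde g$ is a bundle over $R_k-\{\tilde z\}$, the $k$th summand is isomorphic to $H_*(\tilde g^{-1}\wt\Delta,\tilde g^{-1}\tilde z')$. So this group vanishes. The group in (ii) is the sum of these groups over all $\tilde z$.

(iii) Suppose that $Z$ contains an irreducible hypersurface $H$, and let $z=g(H)$. At a general point of $H$ there are holomorphic coordinates with $g-z=x_1^m$, $m\ge2$. Let $V$ be the component of $g^{-1}\Delta$ which contains $H$, and let $F\subset V$ be the fiber over an interior point $z'\ne z$. A finite free acyclic complex is contractible, so (ii) also holds with integer coefficients. Hence $F$ is connected and $[H]=k[F]$ in $H_{2n-2}(V)$ for an integer $k$. For small $\Delta$, the $x_1$--axis meets $V$ in a properly embedded disc. This disc has intersection number $1$ with $H$ and $m$ with $F$. So $km=1$, which is impossible.
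\end{proof}

To control fundamental groups we use a variant of the argument of Andreotti and Frankel \cite{AF}.

\begin{lem}\label{handles}
Suppose that $Z$ has codimension at least $c$, and let $a<b$ be regular. Then $V=\{a\le u\le b\}\subset X_\xi$ can be built from either of its ends by attaching handles of index at least $c$.
\end{lem}

\begin{proof}
The critical set of $u$ in $V$ is a compact analytic subset of the interior. Let $\rho$ be a function near it as in Theorem \ref{levi}. Let $\chi$ be a cutoff function which is supported in the domain of $\rho$ and in the interior of $V$, and equals $1$ on a neighborhood $U$ of the critical set. For small $\epsilon>0$, all critical points of $u+\epsilon\chi\rho$ lie in $U$. There its Levi form has at least $c$ positive eigenvalues, because $u$ is pluriharmonic. A $C^2$--close Morse function, equal to $u$ near $\partial V$, has the same property at its critical points.

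At such a point the Hessian $q$ satisfies $q(v)+q(iv)>0$ for all nonzero $v$ in a complex subspace $P$ of dimension $c$. A real subspace of $P$ on which $q\le0$ contains no complex line, so it has real dimension at most $c$. Hence $q$ has at least $c$ positive eigenvalues. This gives the assertion for the upper end. For the lower end, replace $u$ by $-u$.
\end{proof}

\begin{cor}\label{codim3}
If $\xi$ is tame and $Z$ is empty or of codimension at least three, then $N\to X_\xi$ is a homotopy equivalence.
\end{cor}

\begin{proof}
It is acyclic by Proposition \ref{level}, and an isomorphism on $\pi_1$ by Lemma \ref{handles}.
\end{proof}

\section{K\"ahler structures on bundles over the circle}

In this section we compare a fiber of a fibration $X\to S^1$ with the level set $N$. This proves Theorem \ref{main}, apart from the statement about $\pi_2$. We then construct the examples of Theorem \ref{example}.

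\begin{prop}\label{cob}
Let $X$ be a compact K\"ahler manifold of complex dimension at least two, and let $\xi$ be induced by a fibration $X\to S^1$ with connected fiber $M$. Then $N$ and a lift of $M$ cobound a compact manifold $W\subset X_\xi$ such that $M\to W$ is a homotopy equivalence and $N\to W$ is acyclic. If $Z$ is empty or has codimension at least three, then $W$ is an h--cobordism.
\end{prop}

\begin{proof}
The class $\xi$ is tame by Proposition \ref{tame}. Write $X_\xi=M\times\R$, where the second coordinate differs from $u$ by a bounded function. For regular $b$ put $E_b=\{u\ge b\}\subset X_\xi$. This set is connected, since $X_\xi$ and $u^{-1}(b)$ are. Choose $r$ so large that $u>a$ on $M\times[r,\infty)$, and let
$$W=E_a-\big(M\times(r,\infty)\big)\ .$$
This is a compact cobordism between $N$ and $M=M\times\{r\}$, and it is a deformation retract of $E_a$.

Choose a regular $b$ with $E_b\subset M\times[r,\infty)$. By Proposition \ref{level}(iii) and Lemma \ref{handles}, $E_a$ is obtained from $E_b$ by attaching handles of index at least two. So $\pi_1(E_b)\to\pi_1(E_a)$ is onto, and hence so is $\pi_1(M)\to\pi_1(E_a)$. The composition $M\to E_a\to X_\xi$ is a homotopy equivalence. Therefore both maps are isomorphisms on $\pi_1$. By excision and the proof of Proposition \ref{level}(i), the pair $(X_\xi,E_a)$ is acyclic with coefficients in $\Z[\pi_1M]$. It follows that $W\to X_\xi$, and then $M\to W$, are homotopy equivalences. The remaining assertions follow from Proposition \ref{level}(i) and Corollary \ref{codim3}.
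\end{proof}

Since $N$ fibers over $S^1$, this proves Theorem \ref{main}(A).

Now let $X=S^1\times M$ and $G=\pi_1(M)$. Let $t\in\pi_1(X)$ and $\theta\in H^1(X;\Z)$ be the generators coming from $S^1$. If $h\colon M\to\R/\Z$ represents $\phi\in H^1(M;\Z)$, then $(s,m)\mapsto s+h(m)$ is a fibration in the class $\theta+\phi$. Its fiber projects diffeomorphically onto $M$. So Proposition \ref{cob} applies to every class $\theta+\phi$, and we are free to choose $\phi$.

\begin{proof}[Proof of Theorem \ref{main}(C) for $\dim M\le5$]
A compact K\"ahler surface or threefold which fibers over $S^1$ has a holomorphic 1--form without zeros \cite{Sch,HS,Pi}. The forms which have a zero make up an algebraic cone, by the proper mapping theorem and Chow's theorem. Hence there is a nonzero homogeneous real polynomial on $H^1(X;\R)$ which vanishes at the real parts of all of them. It cannot vanish on all of $\theta+H^1(M;\Z)$. So $Z$ is empty for some $\xi=\theta+\phi$, and Proposition \ref{cob} gives an h--cobordism from $M$ to $N$.
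\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(B)]
Condition F is clearly necessary. Assume that it holds. By the preceding proof we may suppose that $\dim M\ge7$.

We first choose $\xi$. The hyperplane $H^1(M;\R)\subset H^1(X;\R)$ cannot be invariant under $J$, so the linear function $\phi\mapsto J\phi(t)$ is nonzero on it. By Theorem \ref{fibering}(v), there is an epimorphism $\phi\colon G\to\Z$ with finitely presented kernel and $J\phi(t)\ne0$. Let $\xi=\theta+k\phi$. The inclusion of the fiber sends $\gamma\in G$ to $t^{-k\phi(\gamma)}\gamma$. So the restriction of $J\xi$ to the fiber is
$$\gamma\longmapsto J\theta(\gamma)+kJ\phi(\gamma)-kJ\theta(t)\,\phi(\gamma)-k^2J\phi(t)\,\phi(\gamma)\ .$$
As $k\to\infty$, the line of this class tends to the line of $\phi$. Take $k$ large, and then $[\beta]$ close to $J\xi$. By Theorem \ref{fibering}(v), $[\beta]$ restricts on the fiber to a multiple of an epimorphism $\psi\colon G\to\Z$ with finitely presented kernel. Let $W$ and $N$ be as in Proposition \ref{cob}. Then $\pi_1(W)=G$, and the composition $\psi_N\colon\pi_1(N)\to G\to\Z$ is induced by a fibration.

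The complex $C_*(W,N;\Z G)$ is acyclic. Let $\tau\in\Wh(G)$ be its torsion. Attach to $W$ along $M$ an h--cobordism with torsion $-\tau$. Call its other end $M'$ and call the union $W'$. Then $\tau(W',N)=0$, and $\tau(W',M')=0$ by (\ref{duality}). So $C_*(N;\Z G)$ and $C_*(M';\Z G)$ are simple chain homotopy equivalent.

By Theorem \ref{fibering}(iv), the chain complex of $N$ over $\Lambda_{\psi_N}$ is acyclic with zero torsion. The ring homomorphism $\Lambda_{\psi_N}\to\Lambda_\psi$ preserves both properties. Hence $\Lambda_\psi\otimes C_*(\wt{M'})$ is acyclic with zero torsion in $\Wh(G;\psi)$. Since $\ker\psi$ is finitely presented, $M'$ fibers over $S^1$ by Theorem \ref{fibering}(iv). By construction $M'$ is h--cobordant to $M$.
\end{proof}

The examples come from a classical use of torsion, as in \cite{Mi,FH}.

\begin{proof}[Proof of Theorem \ref{example}]
For $n\ge3$ let $V$ be the product of a Godeaux surface with fundamental group $\Z/5$ and $\C P^{n-3}$. Then $M_0=S^1\times V$ has dimension $2n-1$ and fundamental group $G=\langle s\rangle\times\langle q\mid q^5\rangle$. The element $x=q+q^{-1}-1$ is a unit of $\Z G$, with inverse $q^2+q^{-2}-1$. Let $(W;M_0,M)$ be an h--cobordism with $\tau(W,M_0)=[x]$. By the s--cobordism theorem applied to $S^1\times W$, the manifold $S^1\times M$ is diffeomorphic to $T^2\times V$, which is projective.

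Up to sign there is only one epimorphism $\phi\colon G\to\Z$, and we take $\phi(s)=1$. Map $\Lambda_\phi$ to the field $\C((s))$ by $q\mapsto e^{2\pi i/5}$. Taking the absolute value of the lowest coefficient of a determinant defines a homomorphism $\nu\colon\Wh(G;\phi)\to\R_{>0}$. The Novikov complex of $M_0$ is acyclic with zero torsion, since $M_0$ fibers. As $\dim W$ is even, (\ref{duality}) gives $\tau(W,M)=-[\bar x]$. So the torsion of the Novikov complex of $M$ is $[x]+[\bar x]$. The value of $\nu$ on it is $(2\cos(2\pi/5)-1)^2\ne1$. By Theorem \ref{fibering}(iv), $M$ does not fiber over $S^1$.
\end{proof}

\section{Odd-dimensional factors of K\"ahler manifolds}

To apply Proposition \ref{tame}(ii) we need a class on $M$ which $J$ moves out of $H^1(M;\R)$. The next lemma provides one. Its treatment of derivations goes back to Blanchard \cite{Bl}; see \cite{Vo} for related results on Hodge structures on tensor products.

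\begin{lem}\label{hodge}
If $X=Y\times M$ is a compact K\"ahler manifold and $\dim M$ is odd, then the subspace $H^1(M;\R)\subset H^1(X;\R)$ is not invariant under $J$.
\end{lem}

\begin{proof}
We use real coefficients. Let $\omega$ be a K\"ahler class and $n=\dim_\C X$. We first show that a graded derivation $\delta$ of $H^*(X)$ of negative degree is zero if it vanishes on $H^1(X)$. If $\delta$ has degree $-1$, then
$$0=\delta(x\omega^n)=-n\,x\,\delta(\omega)\,\omega^{n-1}\qquad\text{for all }x\in H^1(X)\ ,$$
so $\delta\omega=0$ by hard Lefschetz and Poincar\'e duality. If $\delta$ has degree $-2$, then $0=\delta(\omega^{n+1})=(n+1)\delta(\omega)\omega^n$. In lower degrees $\delta\omega=0$ trivially. So $\delta\omega=0$ in all cases. For a primitive class $p$ of degree $k$ we get $\omega^{n-k+1}\delta p=0$. Since $\delta p$ has degree less than $k$, hard Lefschetz gives $\delta p=0$. The Lefschetz decomposition shows that $\delta=0$.

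Let $D$ be the real derivation of $H^*(X)$ which acts on $H^{p,q}$ by $i(p-q)$. On $H^1(X)$ it is $\pm J$. Choose a homogeneous basis $y_0=1,y_1,y_2,\dots$ of $H^*(Y)$, and write
$$D(x)=\sum_jy_j\,\delta_j(x)\ ,\qquad x,\ \delta_j(x)\in H^*(M)\ .$$
Each $\delta_j$ is a graded derivation of $H^*(M)$ of degree $-\deg y_j$. Extend it to a derivation of $H^*(X)$ which kills $H^*(Y)$.

Suppose that $H^1(M)$ is invariant under $J$. Then for $j\ne0$ the derivation $\delta_j$ vanishes on $H^1(X)$, so it is zero. Thus $D$ preserves $H^*(M)$, and the top class of $M$ is a real eigenvector of $D$. But in odd degrees the eigenvalues of $D$ are nonzero and imaginary. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
(A) Let $L=\{\phi\in H^1(M;\R)\mid J\phi\in H^1(M;\R)\}$. This is a proper subspace by Lemma \ref{hodge}. An epimorphism $\phi\notin L$ is tame on $X=Y\times M$ by Proposition \ref{tame}(ii). Proposition \ref{level} then gives the acyclic map $N\to X_\phi=Y\times M_\phi$. The group $K=\ker\phi\subset\pi_1(M)$ is a quotient of $\pi_1(N)$, so it is finitely generated. Over $\Z K$, the complex $C_*(\wt M)$ is a retract of $C_*(Y\times\wt M)$, which is chain homotopy equivalent to the finite complex $C_*(N;\Z K)$.

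(B) The dimension of $Y$ is odd, and we may assume that it is at least three. Take $\phi$ as in (A). Since $J\phi$ is nonzero on $Y$, there is an epimorphism $\psi\colon\pi_1(Y)\to\Z$. The kernel of $\psi+\phi$ is a fiber product of two finitely presented groups over $\Z$, and $\ker\phi$ is finitely generated. By the asymmetric 1--2--3 theorem \cite{BHMS} it is finitely presented.

By (A) and Theorem \ref{fibering}(iii), $\Lambda_\phi\otimes C_*(\wt M)$ is acyclic. Filter $\Lambda_{\psi+\phi}\otimes C_*(\wt Y\times\wt M)$ by the skeleta of $Y$. Each cell of $Y$ contributes one shifted copy of this acyclic complex, with scalars extended to $\Lambda_{\psi+\phi}$. So the total complex is acyclic, and its torsion is $\chi(Y)=0$ times the torsion of one copy. By Theorem \ref{fibering}(iv), $Y\times M$ fibers over $S^1$.

(C) The manifold $M$ is orientable since $Y\times M$ is. Apply (A) and Theorem \ref{fibering}(i).

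(D) Condition F is necessary. If it holds, Theorem \ref{fibering}(v) gives an epimorphism $\phi\notin L$ with finitely presented kernel. Then $M$ fibers by (A) and Theorem \ref{fibering}(ii). The last sentence of (D) is proved in the next section.
\end{proof}

\section{Aspherical manifolds and higher signatures}

By Proposition \ref{level}(iii) and Corollary \ref{codim3}, only zeros of codimension two can prevent $N\to X_\xi$ from being a homotopy equivalence. We now rule these out when the K\"ahler class comes from the fundamental group. We keep the notation of Section 3.

\begin{thm}\label{asph}
Suppose that $\xi$ is tame and that a K\"ahler class $\omega$ of $X$ vanishes on $\pi_2(X)$. Then $Z$ has no component of codimension two.
\end{thm}

\begin{proof}
Suppose that there is such a component. After a translation it lies in $g^{-1}(0)$. Put $Z_0=Z\cap g^{-1}(0)$ and $d=n-2$. Then $\dim Z_0=d$. Let $Z_1,\dots,Z_r$ be the irreducible components of $Z_0$ of dimension $d$, and let $\Delta$ be a small disc around $0$. We construct two rational homology manifolds which contradict Theorem \ref{novikov}.

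{\bf Step 1: The construction.}\quad By the monodromy theorem and the compactness of $Z_0$, there is an integer $e\ge1$ such that all eigenvalues of the Milnor monodromy of $g$, at all points of $Z_0$, are $e$th roots of unity. Fix $k\ge2$ prime to $e$. Choose a smooth map $h$ from $S^2$ to the interior of $\Delta$ which equals $w^k$ in a local coordinate $w$ around one point, and which has $0$ as a regular value away from that point. For small $s\ge0$ put
$$Q_s=\{(x,w)\in X\times S^2\mid g(x)=h(w)+s\}\ .$$
For small $s>0$, the point $0$ is a regular value of $h+s$. So $Q_s$ is a closed, oriented $2n$--manifold. The space $Q_0$ is smooth outside $Z_0\times\{0\}$, and near this set it is the complex hypersurface $g(x)-w^k=0$.

By the Thom--Sebastiani theorem for possibly nonisolated singularities \cite{Sa}, the monodromy of $g-w^k$ on the reduced homology of a Milnor fiber has eigenvalues $\lambda\zeta$, where $\lambda^e=\zeta^k=1$ and $\zeta\ne1$. None of these is $1$. By the Wang sequence and Alexander duality, the link of each point of $Q_0$ has the rational homology of $S^{2n-1}$. So $Q_0$ is a rational homology manifold. Give it a Whitney stratification in which $Z_0\times\{0\}$ is a union of complex analytic strata, and a compatible triangulation.

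{\bf Step 2: The higher signatures agree.}\quad Fix a small $\epsilon>0$ and let
$$\mathcal Q=\{(x,w,s)\mid 0\le s\le\epsilon,\ (x,w)\in Q_s\}\ .$$
This is a compact triangulable space, and it is an oriented cobordism from $Q_0$ to $Q_\epsilon$ away from the singular set of $Q_0$. So $Q_0$ and $Q_\epsilon$ have the same fundamental class in $\mathcal Q$.

Let $\mathcal V$ be any local system on $X$. The relative chain complexes in Proposition \ref{level}(ii) are contractible, so the sheaves $R^jg_*\mathcal V$ are locally constant on $\Delta$. The projection $\mathcal Q\to S^2\times[0,\epsilon]$ is a pullback of $g$. By proper base change, the direct images of $\mathcal V$ under this projection are locally constant too. The Leray spectral sequence shows that $H^*(\mathcal Q;\mathcal V)\to H^*(Q_s;\mathcal V)$ is an isomorphism for each $s$. As $\mathcal V$ is arbitrary, $Q_s\to\mathcal Q$ is a homology isomorphism with coefficients in $\Q\pi$. By Hopf's theorem, $\omega$ is pulled back from $H^2(\pi;\R)$. Theorem \ref{novikov} now gives
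\begin{equation}\label{equal}
\langle\omega^d,L_{2d}(Q_\epsilon)\rangle=\langle\omega^d,L_{2d}(Q_0)\rangle\ .
\end{equation}

{\bf Step 3: The $L$--classes differ.}\quad For each $i\ge1$ fix a small holomorphic 2--dimensional disc $D_i\subset X$ transverse to the top stratum of $Z_i$ at one point, and let $f_i=g|_{D_i}$. By the Whitney conditions, the surface $f_i=w^k$ is smooth away from the origin. It is singular at the origin, since $df_i(0)=0$ and $k\ge2$. Let $\sigma_i$ be the signature of its Milnor fiber. By Theorem \ref{durfee}, $\sigma_i<0$. We claim that
\begin{equation}\label{differ}
\langle y,L_{2d}(Q_\epsilon)\rangle-\langle y,L_{2d}(Q_0)\rangle=\sum_{i=1}^r\sigma_i\,\langle y,[Z_i]\rangle\qquad\text{for all }y\in H^{2d}(X;\Q)\ .
\end{equation}

We use Thom's definition of the $L$--classes, as extended in \cite{GM}. Take $\ell$ large. By Serre's theorem, after replacing $y$ by a nonzero multiple, the product of $y$ with the generator of $H^\ell(S^\ell)$ is dual to a closed, framed 4--dimensional submanifold $S\subset X\times S^\ell$. If the projection $Q_s\times S^\ell\to X\times S^\ell$ is transverse to $S$ on each stratum, then $\langle y,L_{2d}(Q_s)\rangle$ is the signature of the preimage $S_s$ of $S$.

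By general position, $S$ meets $Z_0\times S^\ell$ transversally in finitely many points, all in the top strata of the sets $Z_i\times S^\ell$. These strata are connected. So after an isotopy, $S$ agrees near each such point with a disc $D_i\times\{v\}$, with one of its two orientations. The number of these points for a given $i$, counted with signs, is $\langle y,[Z_i]\rangle$. A further small isotopy away from these points achieves transversality for $s=0$.

The left side of (\ref{differ}) does not change when $\epsilon$ is decreased. For $\epsilon$ small enough, transversality also holds for $s=\epsilon$, and $S_\epsilon$ is obtained from $S_0$ by replacing a conical neighborhood of each singular point $f_i=w^k$ by the Milnor fiber $f_i-w^k=\epsilon$. The signature of $S_0$ is that of the complement of these cones. So (\ref{differ}) follows from Novikov additivity.

By linearity, (\ref{differ}) also holds for the real class $y=\omega^d$. Its right side is then negative, since $\sigma_i<0$ and $\langle\omega^d,[Z_i]\rangle>0$ for every $i$. This contradicts (\ref{equal}).
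\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{main} and \ref{factor}]
Let $X=S^1\times M$ be K\"ahler, and suppose that $\pi_2(M)\to H_2(M;\Q)$ is zero. Theorem \ref{asph} applies to the class $\xi=\theta$, so $Z$ is empty or has codimension at least three. By Proposition \ref{cob}, $M$ is h--cobordant to the fibered manifold $N$. This completes Theorem \ref{main}(C).

Now let $X=Y\times M$ be as in Theorem \ref{factor}, and suppose that $\pi_2(X)\to H_2(X;\Q)$ is zero. For an epimorphism $\phi\notin L$, Theorem \ref{asph} and Corollary \ref{codim3} show that $N\to Y\times M_\phi$ is a homotopy equivalence. So $\ker\phi$ is a retract of the finitely presented group $\pi_1(N)$, and it is finitely presented. Thus $\pi_1(M)$ satisfies Condition F, which completes Theorem \ref{factor}(D).
\end{proof}

\end{document}
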